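# The clones of SO(N) level 2 from unitarity

Claude

*Autonomous unpublished manuscript*

**Abstract.** A short proof is given of Schellekens' result that $SO(NM^2)$ level 2 has an extension with the fusion rules of $SO(N)$ level 2. Both theories are $\mathbf Z_2$ orbifolds of lattice theories. The matrix $S$ of such an orbifold is fixed by unitarity and $(ST)^3=S^2$, and the central charge cancels from the answer. This one calculation covers the $B$ and $D$ series, odd and even $M$, and also produces the modular invariant partition functions.

## 1. Introduction

The modular invariant partition functions of affine $SU(2)$ include only three exceptional ones [1]. The orthogonal algebras at level 2 have infinitely many. A series of automorphisms was found in [2] and a series of extensions by Schellekens [3], after which Gannon completed the list [4]. The extensions of [3] are "clones": they reproduce the fusion rules of a smaller orthogonal algebra. The precise statement is as follows.

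**Theorem.** *Let $N\ge1$ and $M\ge2$, with $M$ odd if $N$ is odd, and put $n=NM^2$. Then $SO(n)_2$ has an extension $W_{N,M}$ that is a rational conformal field theory with $c=n-1$ and the fusion rules of $SO(N)_2$. Its matrix $S$ is that of $SO(N)_2$ for odd $M$, and the complex conjugate of that matrix for even $M$. Its diagonal partition function is the $SO(n)_2$ modular invariant (10), (11) or (12) below.*

As usual $SO(3)_2=SU(2)_4$ and $SO(4)_2=SU(2)_2\times SU(2)_2$, and $SO(2)_2$ is the $U(1)$ theory with eight primaries. For "$SO(1)_2$" one takes, as in [3], the general formula for $S$ at $N=1$.

The argument of [3] imports the matrix $S$ of the $c=1$ orbifolds [5] through two coset constructions, one for $D_r$ and one for $B_r$. The invariants are then verified directly, and even $M$ is reached by repeated fixed point resolution. Existence is shown separately, by identifying the clones with $\mathbf Z_2$ orbifolds of extensions of $SU(n)_1$. The verification in [4] likewise starts from the explicit matrix $S$, and concerns the partition functions only.

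The theorem can also be extracted from the general solution of lattice orbifolds. This has been obtained by constructing intertwining operators [6], by transforming twisted theta functions [7], and by constructing the associators and braidings of the module category [8].

We keep the orbifold description of [3] and show that it suffices on its own. No orbifold or affine matrix $S$ is assumed, and no twisted module is constructed. The only special input about the twisted sector is that its weights lie in $c/16+\frac12\mathbf Z$. The resulting formulas for $S$ are known [4,5,7,8], and obtaining the twisted block from $(ST)^3=S^2$ is an old device in orbifold theory (see e.g. [5,9]). What we add is the short route to the theorem.

## 2. The orbifold matrix $S$

By an RCFT we mean a simple, self-dual, rational, $C_2$-cofinite vertex operator algebra of CFT type whose irreducible modules ("fields") have positive weight, except for the vacuum $0$. Characters are taken with an arbitrary zero mode inserted, so that they are linearly independent. We write $e(x)=e^{2\pi ix}$ and use the following general facts.

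**(A) Modular data** [10,11]. The matrix $S$ is symmetric and unitary, $S_{0\lambda}>0$, and the Verlinde formula holds. With $T_\lambda=e(h_\lambda-c/24)$ one has $(ST)^3=S^2$, that is, $S=TSTST$. A field $K$ is a simple current if $S_{0K}=S_{00}$, and then
$$S_{K\lambda,\mu}=e(Q_K(\mu))\,S_{\lambda\mu},\qquad Q_K(\mu)=h_K+h_\mu-h_{K\mu}\pmod 1 .\tag{1}$$
Suppose one RCFT extends another (primed) one with the same stress tensor, and let $b_{\lambda\sigma}$ be the multiplicity of $\sigma$ in $\lambda$. Expanding the characters gives
$$Sb=bS',\qquad Tb=bT'.\tag{2}$$

**(B) Lattice theories** [12]. An even positive definite lattice $L$ of rank $c\geq 1$ defines an RCFT $V_L$. Its fields $V_a$ are labelled by $a\in L^*/L$, and $S_{aa'}=e(-a\cdot a')/\sqrt{|L^*/L|}$. The reflection $-1$ lifts to an involution $\theta$ of $V_L$, which takes $V_a$ to $V_{-a}$.

**(C) $\mathbf Z_2$ orbifolds** [13,14]. The $\theta$-even subalgebra $W=V_L^+$ is rational and $C_2$-cofinite. Each of its fields occurs either in an ordinary $V_L$-module or in a $\theta$-twisted one, but not in both. We call the field *untwisted* or *twisted* accordingly. If $2a\ne0$, then $V_a$ and $V_{-a}$ restrict to one field $[a]$. If $2a=0$, then $V_a$ *splits* into two fields. There are no other identifications among the untwisted fields. The $\theta$-odd part of $V_L$ is a simple current $j$ of order two. It fixes each $[a]$ and exchanges the two halves of a split module. The charge $Q_j$ is $0$ on untwisted fields and $\frac12$ on twisted ones.

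In a twisted module the $c$ free bosons have half-integer modes, and $L_0=c/16+\sum_{k>0}\alpha_{-k}\cdot\alpha_k$ [12]. Hence
$$h_\mu\in \tfrac{c}{16}+\tfrac12\mathbf Z_{\ge0}\qquad(\mu\text{ twisted}).\tag{3}$$
In particular $W$ is an RCFT in the above sense.

Assume from now on that $L^*/L=\mathbf Z_N$, with $a\cdot a'=-aa'/N \bmod 1$. The split fields are $0,j$ and, for even $N$, the two halves $J,jJ$ of $V_{N/2}$. Their number $g$ is therefore $2$ or $4$. For even $N$ put $\omega=e(h_J)$. Then $\omega^4=1$, because twice a vector of the class $N/2$ lies in the even lattice $L$. For odd $N$ all terms involving $J$ are to be omitted below. We compute $S$ in three steps.

**Untwisted fields.** Apply (2) to $V_L\supset W$. For untwisted $\lambda'$ it gives
$$\sum_{\lambda\subset V_a}S_{\lambda\lambda'}=\frac1{\sqrt N}\sum_{a':\ \lambda'\subset V_{a'}}e(aa'/N).$$
If there are two terms on the left, they are equal by (1). So for $\lambda\subset V_a$ and $\lambda'\subset V_{a'}$,
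$$S_{\lambda\lambda'}=w_\lambda w_{\lambda'}\,\frac2{\sqrt N}\cos\frac{2\pi aa'}N ,\tag{4}$$
where $w=\frac12$ for split fields and $w=1$ otherwise. This shows that the split fields are simple currents.

**Counting the twisted fields.** Let $\mu$ be twisted. Then so is $J\mu$, since the charges $Q_j$ add. By (3) the numbers
$$\epsilon=e(h_\mu-c/16),\qquad \eta=e(h_\mu-h_{J\mu})$$
are signs. The fields $\mu$ and $j\mu$ have opposite $\epsilon$, because $Q_j(\mu)=\frac12$. Equation (1) gives $S_{j\lambda,\mu}=-S_{\lambda\mu}$ and $S_{J\mu}=\omega\eta\,S_{0\mu}$, where $S_{J\mu}$ denotes the entry $(J,\mu)$. In particular $S_{[a]\mu}=0$.

Now add the columns $\mu$ and $j\mu$ of $S$. By (1) the entries in twisted rows cancel, and those in untwisted rows double. The sum is therefore supported on the rows $(0,j,J,jJ)$, where it equals
$$2S_{0\mu}\,(1,\,-1,\,\omega\eta,\,-\omega\eta).$$
The two members of the pair thus have the same $\eta$. By unitarity this vector has squared length $2$, so $S_{0\mu}=1/\sqrt{2g}$. We have found
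$$S_{[a]\mu}=0,\qquad (S_{0\mu},\,S_{j\mu},\,S_{J\mu},\,S_{jJ,\mu})=\frac{(1,\,-1,\,\omega\eta,\,-\omega\eta)}{\sqrt{2g}} .\tag{5}$$

Different pairs $\{\mu,j\mu\}$ give orthogonal vectors. So there is at most one pair for each $\eta$, and at most one in total if $N$ is odd. On the other hand, the rows $0$ and $j$ are orthogonal unit vectors that agree on untwisted fields and are opposite on twisted ones. Hence $\sum_{\mu\text{ twisted}}S_{0\mu}^2=\frac12$, and there are exactly $g$ twisted fields. They are therefore labelled one-to-one by $(\epsilon,\eta)$ for even $N$, and by $\epsilon$ for odd $N$.

**The twisted block.** For twisted $\mu,\mu'$ the relation $S=TSTST$ reads
$$S_{\mu\mu'}=T_\mu T_{\mu'}\sum_\nu S_{\mu\nu}T_\nu S_{\nu\mu'} .$$
A twisted $\nu$ cancels against $j\nu$, because all three factors in the sum change sign. The fields $[a]$ do not contribute, by (5). Only the split fields remain, with $T_j=T_0$ and $T_J=T_{jJ}=\omega T_0$. The central charge now drops out:
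$$T_\mu T_{\mu'}T_0=\epsilon\epsilon'\,e\!\left(\tfrac{2c}{16}-\tfrac{3c}{24}\right)=\epsilon\epsilon' .$$
Inserting (5) and using $\omega^3=\bar\omega$, we get
$$S_{\mu\mu'}=\tfrac12\,\epsilon\epsilon'\quad(N\text{ odd}),\qquad S_{\mu\mu'}=\tfrac14\,\epsilon\epsilon'\,(1+\eta\eta'\,\bar\omega)\quad(N\text{ even}).\tag{6}$$

Equations (4)–(6) give all of $S$. *It depends on the lattice only through $N$ and $\omega$, and replacing $\omega$ by $\bar\omega$ replaces it by its complex conjugate.*

## 3. The extensions

Let $A=A_{n-1}$ be the root lattice of $SU(n)$, so that $V_A=SU(n)_1$. Its classes $\ell\in\mathbf Z_n$ have weights $\ell(n-\ell)/2n$ for $0\le\ell<n$, and inner products $-\ell\ell'/n \bmod 1$.

We first recall why $V_A^+=SO(n)_2$. The involution $\theta$ is $-1$ on a Cartan subalgebra, so it is conjugate to $X\mapsto-X^T$. The even currents generate $SO(n)_2$, which has the full central charge $n-1$. The odd currents are the traceless symmetric matrices. They generate the representation $(vv)$, a simple current of order two. Thus $(0)+(vv)$ is closed under operator products and contains all currents of $V_A$, so it equals $V_A$. (For $n=2$, $\theta$ is a rotation by $\pi$, and $V_A^+$ is the $U(1)$ theory with eight primaries.)

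We use the names of [3] for the representations of $SO(n)_2$. The ground states of the class $\ell$ form the antisymmetric tensor of rank $\ell$. This identifies the untwisted fields, and the remaining level 2 representations are the spinors:

| $SO(n)_2$ representation | Field of $V_A^+$ | Weight |
|---|---|---|
| $(0)$, $(vv)$ | $0$, $j$ | $0$, $1$ |
| $(\ell)$, $0<\ell<n/2$ | $[\ell]$ | $\ell(n-\ell)/2n$ |
| $(ss)$, $(cc)$ | $J$, $jJ$ | $n/8$ |
| $(s)$, $(c)$ | twisted, $\epsilon=+1$ | $(n-1)/16$ |
| $(vs)$, $(vc)$ | twisted, $\epsilon=-1$ | $(n+7)/16$ |

For odd $n$ the third row is absent, as are $(c)$ and $(vc)$.

Now take $n=NM^2$, and let $L$ be the union of the classes $\ell=mNM$, $0\le m<M$. Their weights $Nm(M-m)/2$ are integers, because $N$ is even or $M$ is odd. So $L$ is an even lattice, and we define
$$W_{N,M}=V_L^+\ \supset\ V_A^+=SO(n)_2 .$$
The dual lattice $L^*$ consists of the classes $\ell=aM$. Hence $L^*/L=\mathbf Z_N$ with $a\cdot a'=-aa'/N$, and section 2 applies. For $N=2r$ the class $\ell=rM$ has weight $r(2M-1)/4$, so that
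$$\omega=i^{\,r}\quad(M\text{ odd}),\qquad \omega=i^{-r}\quad(M\text{ even}).\tag{7}$$

For $M=1$ and $N\ge2$ this construction gives $SO(N)_2$ itself. Therefore $W_{N,M}$ has the same matrix $S$ as $SO(N)_2$ for odd $M$, and the conjugate matrix for even $M$. The fusion coefficients are real, so the Verlinde formula gives the same fusion rules in both cases.

It remains to find the partition function. Let $b$ be the branching matrix from $W_{N,M}$ to $SO(n)_2$. By (2) and unitarity, $Z=b^Tb$ commutes with $S'$ and $T'$. Only the vacuum contains a state of weight zero, so $b_{\lambda0}=\delta_{\lambda0}$ and $Z_{00}=1$. Thus $Z$ is a modular invariant, and we only have to read off $b$.

**Untwisted fields.** The module $V_a$ is the sum of the classes
$$\ell=aM+mNM,\qquad 0\le m<M .\tag{8}$$
For $2a\neq0$ this is the decomposition of $[a]$. For $2a=0$ the two halves of $V_a$ are the eigenspaces of an involution implementing $\theta$, which maps the class $\ell$ to $-\ell$. A pair of distinct classes $\pm\ell$ then gives one copy of $(\ell)$ to each half. The class $0$ gives $(0)$ to one half and $(vv)$ to the other, and the class $n/2$ does the same with $(ss)$ and $(cc)$. The class $n/2$ lies in $V_{N/2}$ if $N$ is even and $M$ is odd. It lies in $V_0$ if $M$ is even, and we then name the spinors so that the vacuum contains $(ss)$.

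**Twisted fields.** A twisted $V_L$-module is also a twisted $V_A$-module, so a twisted field $\mu$ contains only spinors $\sigma$. Since $N$ and $n$ have the same parity, (5) gives $S_{\mu0}=S'_{\sigma0}=1/\sqrt{2g}$. The entry $(\mu,0)$ of $Sb=bS'$ then says that $\sum_\sigma b_{\mu\sigma}=1$. So each twisted field is a single spinor.

The entry $(0,\sigma)$ counts how often that spinor occurs. The tensors $(\ell)$ in the vacuum do not contribute to it, by (5), and we obtain
$$\sum_\mu b_{\mu\sigma}=1\quad(M\text{ odd}),\qquad \sum_\mu b_{\mu\sigma}=1+e(Q_{ss}(\sigma))\quad(M\text{ even}).\tag{9}$$

To write the result, extend the tensor characters by $\chi_\ell=\chi_{-\ell}=\chi_{\ell+n}$ and put
$$P=\sum_{0<m<M/2}\chi_{mNM},\qquad R=\sum_{\substack{0<m<M\\ m\text{ odd}}}\chi_{mNM/2},\qquad Y=\sum_{0<a<N/2}\Big|\sum_{m=0}^{M-1}\chi_{aM+mNM}\Big|^2 .$$
The sum $R$ is needed only for even $N$.

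## 4. The series for $D_{r,2}$

Let $N$ be even. For odd $M$, equations (8) and (9) give
$$\begin{aligned}Z={}&|\chi_0+P|^2+|\chi_{vv}+P|^2+|\chi_{ss}+R|^2+|\chi_{cc}+R|^2+Y\\&+|\chi_s|^2+|\chi_c|^2+|\chi_{vs}|^2+|\chi_{vc}|^2 .\end{aligned}\tag{10}$$
This is the exceptional $D$-type invariant of [3], with $\tilde r=N/2$.

For even $M$ the rank $n/2$ is a multiple of four. The conjugacy class charge $Q_{ss}$ is then $0$ on $(s),(vc)$ and $\frac12$ on $(c),(vs)$. Hence
$$Z=|\chi_0+\chi_{ss}+P|^2+|\chi_{vv}+\chi_{cc}+P|^2+2|R|^2+Y+2|\chi_s|^2+2|\chi_{vc}|^2 .\tag{11}$$
At $M=2$ this is the simple current invariant used in [3]. In general the lattice of $W_{N,M}$ contains that of $W_{4N,M/2}$ with index two, so (11) is the result of the successive simple current extensions described there. The fixed points need no separate resolution, since (4)–(6) already give the resolved matrix. The phase changes noted in [3] amount to the complex conjugation in (7), which has no effect when $4$ divides $N$.

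## 5. The series for $B_{r,2}$

Let $N$ and $M$ be odd. There is no field $J$, and (8) and (9) give
$$Z=|\chi_0+P|^2+|\chi_{vv}+P|^2+Y+|\chi_s|^2+|\chi_{vs}|^2 .\tag{12}$$
This is the $B$-type invariant of [3], with $\tilde L=N$ and the subscript $mLM$ printed there read as $m\tilde LM$. The theorem is proved.

The central charges $NM^2-1$ are all different, so each $N$ has infinitely many distinct clones. For odd $M$ the additional currents are the tensors in $P$, of spin $Nm(M-m)/2$. By (4) none of them is a simple current, and spin one occurs only for $N=1$, $M=3$.

The four theories involved form the square
$$\begin{array}{ccc}SU(n)_1&\subset&V_L\\ \cup&&\cup\\ SO(n)_2&\subset&W_{N,M}\end{array}$$
by which [3] established existence. As was pointed out there, the upper row of such a square does not in general determine $S$ on the twisted fields. Here the weight condition (3) supplies the missing information.
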